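\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{trm}{Theorem}[section]
\newtheorem*{trm*}{Theorem}
\newtheorem{dfz}[trm]{Definition}
\newtheorem{prop}[trm]{Proposition}
\newtheorem{lmm}[trm]{Lemma}
\newcommand{\rmk}{\medskip\noindent\textbf{Remark. }}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Norm}{\mathrm{Norm}}
\newcommand{\ord}{\mathrm{ord}}
\numberwithin{equation}{section}
\begin{document}
\title{Class Groups and Cyclotomic Units at a split prime: a proof without the Main Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Under Greenberg's conjecture, the high layers of the cyclotomic $\Z_p$-extension of a real abelian field carry a natural map from ideal classes to units modulo cyclotomic units. For a character $\chi$ with $\chi(p)=1$, Nuccio showed that its kernel and cokernel are cyclic of order $|L_p(1,\chi)|_p^{-1}$. We give a short proof, based on class field theory in a finite layer and on one elementary congruence. It needs neither the Main Conjecture nor the structure of semi-local units modulo cyclotomic units, and it shows that the two known versions of the map are equal.
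\end{abstract}

\section{Introduction}
Let $F$ be a real abelian number field with Galois group $\Delta$, and let $p\nmid|\Delta|$ be an odd prime. Write $F_\infty=\bigcup F_n$ for the cyclotomic $\Z_p$-extension of $F$, and $\Gamma$ for its Galois group. We compare the class groups $Cl_{F_n}$ with the quotients of the unit groups by the following subgroups (\cite{Sin80}, Section 4).

\begin{dfz}
For a real abelian field $L$, let $D_L\subseteq L^\times$ be generated by $-1$ and the numbers $\Norm_{\Q(\zeta_r)/L\cap\Q(\zeta_r)}(1-\zeta_r^a)$ with $r\nmid a$, where $\zeta_r$ is a root of unity of order $r$. The group of cyclotomic units is $Cyc_L=D_L\cap\OO_L^\times$.
\end{dfz}

The two sides are tied together by an index formula, of which we need one case (\cite{Sin80}, Theorems 4.1 and 5.3).

\begin{trm*}[Sinnott]
If $\Delta$ is cyclic, then for every $n$ the index $[\OO_{F_n}^\times:Cyc_{F_n}]$ is finite and has the same $p$-part as $|Cl_{F_n}|$.
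\end{trm*}

Fix a non-trivial character $\chi:\Delta\to\overline{\Q}_p^\times$ and let $\Delta$ act through $\chi$ on $R=\Z_p[\mathrm{Im}\,\chi]$. For a $\Delta$-module $M$ put $M(\chi)=M\otimes_{\Z[\Delta]}R$, and set
$$
A_n=Cl_{F_n}(\chi),\qquad B_n=(\OO_{F_n}^\times/Cyc_{F_n})(\chi).
$$
Let $\Pi_n\subseteq A_n$ be the submodule generated by the primes above $p$.

The Iwasawa invariant $\mu$ of $F_\infty/F$ is zero \cite{FW79}. Greenberg's conjecture $\lambda=0$ \cite{Gre76} therefore says that the $p$-part of $|Cl_{F_n}|$ is bounded. Under this hypothesis, Tate cohomology provides a map $\alpha:A_n\to B_n$ for large $n$, in two versions, one for each parity of the degree. If $\chi(p)\neq1$ it is an isomorphism (see \cite{KS95}, and also \cite{Kuz96}, \cite{Oza97a}, \cite{BN01}). For split $p$, Ozaki \cite{Oza97b} compared $B_n$ with $A_n/\Pi_n$, and Nuccio determined the kernel and cokernel of $\alpha$. Our purpose is to give a simpler proof of the latter result (\cite{Nuc08}, Theorem 5.1 and Corollary 5.2; see Theorem \ref{main} below).

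\begin{trm*}
Suppose that $\chi(p)=1$ and $\lambda=0$. For all large $n$, and for either version of $\alpha$, there is an exact sequence of $R[\Gamma]$-modules
$$
0\longrightarrow\Pi_n\longrightarrow A_n\stackrel{\alpha}{\longrightarrow}B_n\longrightarrow R/L_p(1,\chi)R\longrightarrow0,
$$
where $L_p(s,\chi)$ is the Kubota--Leopoldt $L$-function. Moreover $\Pi_n\cong R/L_p(1,\chi)R$, and $\Gamma$ acts trivially on both ends.
\end{trm*}

For $R=\Z_p$ the two ends are thus cyclic groups of order $|L_p(1,\chi)|_p^{-1}$, which is the wording of \cite{Nuc08}. For larger $R$ that wording has to be read over $R$: the modules are cyclic over $R$, and $|x|_p^{-1}$ stands for $|R/xR|$.

The proof in \cite{Nuc08} computes the cohomology of semi-local units modulo cyclotomic units from Gillard's structure theorem \cite{Gil79}. It also uses the Main Conjecture twice, Greenberg's criteria for $\lambda=0$, and the absence of finite submodules in the $p$-ramified Iwasawa module. We use none of these. Once $A_n$ and $B_n$ are known to be bounded, our only non-elementary inputs are class field theory and Leopoldt's formula for $L_p(1,\chi)$. A short identity shows that the two versions of $\alpha$ are equal. The key step is then to show directly that the normalized logarithm of the norm maps the \emph{global} units of a high layer onto $R$. This gives the exact sequence, and a congruence for a valuation gives the order of $\Pi_n$.

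Several ingredients are borrowed. The construction of $\alpha$, and the material of Section \ref{SecCyc}, are in \cite{KS95} and \cite{Nuc08}. The normalized norm appears in \cite{Nuc08}, Proposition 4.2. Mercuri, Paoluzi and Schoof \cite{MPS25} study the map it induces on $B_n$ for quadratic fields and $p=3$, and refer to Nuccio for its surjectivity. Our treatment of the kernel and image of $\alpha$ follows the classical proof of the ambiguous class number formula. The congruence, Proposition \ref{solomon}, is a finite-level form of a theorem of Solomon \cite{Sol92}, and we prove it in full with power series in the manner of Coleman \cite{Col79}. Belliard and Nguyen Quang Do \cite{BN05} studied Solomon's construction and related the order of the group of classes above $p$ to Greenberg's conjecture (see their Theorem 5.10).

\section{Preliminaries on Tate Cohomology}\label{SecTate}
Let $G$ be a cyclic group of order $q$ with generator $\sigma$, and let $N=N_G$ be the sum of its elements. We write $G$-modules additively. Tate cohomology is $\mathrm{Ker}(\sigma-1)/\mathrm{Im}\,N$ in even degrees and $\mathrm{Ker}\,N/\mathrm{Im}(\sigma-1)$ in odd degrees. Consider an exact sequence of $G$-modules
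$$
0\longrightarrow B\longrightarrow Y\stackrel{j}{\longrightarrow}Z\longrightarrow A\longrightarrow0
$$
in which $A$ and $B$ have trivial action and are killed by $q$. Then $\hat H^i(G,A)=A$ and $\hat H^i(G,B)=B$ for all $i$. Composing two connecting homomorphisms gives maps $\alpha_{[1,0]},\alpha_{[0,1]}:A\to B$, starting in even and in odd degree respectively. Explicitly, if $z\in Z$ lifts $a\in A$, then
\begin{equation}\label{defalpha}
\begin{aligned}
\alpha_{[1,0]}(a)&=Nu, &&\text{where } j(u)=(\sigma-1)z,\\
\alpha_{[0,1]}(a)&=(\sigma-1)u', &&\text{where } j(u')=Nz.
\end{aligned}
\end{equation}
Another choice of $\sigma$, or of signs, multiplies these maps by units modulo $q$ and does not affect kernels or images.

\begin{lmm}\label{equal}
If $A$ and $B$ are killed by an integer $h$ with $h^2\mid q$, then $\alpha_{[1,0]}=\alpha_{[0,1]}$.
\end{lmm}
\begin{proof}
Write $N=q+(\sigma-1)S$ with $S\in\Z[G]$, and $hz=j(w)$. We may take $u'=(q/h)w+Su$, and then
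$$
(\sigma-1)u'-Nu=\frac qh\big((\sigma-1)w-hu\big).
$$
The element in parentheses lies in $\mathrm{Ker}\,j=B$, which is killed by $q/h$.
\end{proof}

Now let $G$ be the group of a cyclic extension $L/L_0$ of number fields. The unit id\`eles $\UU_L$ and the id\`ele class group $C_L$ fit into the exact sequence
\begin{equation}\label{ideles}
0\longrightarrow\OO_L^\times\longrightarrow\UU_L\stackrel{j}{\longrightarrow}C_L\longrightarrow Cl_L\longrightarrow0.
\end{equation}
We use the following standard facts (\cite{CF67}, Chapters VI and VII).
\begin{itemize}
\item The group $\hat H^{-1}(G,\cdot)$ vanishes on $L^\times$ and on the id\`eles (Hilbert 90), and also on $C_L$.
\item We have $C_L^G=C_{L_0}$, and reciprocity gives a canonical isomorphism $C_{L_0}/NC_L\cong G$.
\item In a cyclic extension of $\ell$-adic fields, the norms of units have index equal to the ramification index in the units of the base.
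\end{itemize}

\section{Cyclotomic Units}\label{SecCyc}
From now on $\chi(p)=1$. The ring $R$ is a direct factor of $\Z_p[\Delta]$, so the functor $M\mapsto M(\chi)$ is exact. It therefore commutes with invariants and with Tate cohomology for the groups $G_n=\Gal(F_n/F)$ and $G_{n,m}=\Gal(F_n/F_m)$. We put
$$
E_n=\OO_{F_n}^\times(\chi),\quad Cyc_n=Cyc_{F_n}(\chi),\quad \UU_n=\UU_{F_n}(\chi),\quad C_n=C_{F_n}(\chi).
$$
All $\chi$-parts are written additively, and an element of $M$ keeps its name in $M(\chi)$. By Dirichlet's theorem $E_n$ is $R$-free of rank $p^n$.

We may replace $F$ by the field cut out by $\chi$. Indeed, the relative degree is prime to $p$, so inclusion identifies the $\chi$-parts of \eqref{ideles} and of the cyclotomic units in the two towers, its inverse being the norm divided by the degree. For the same reason $\lambda=0$ passes to the subfield. So we assume that $\chi$ is faithful. Then $\Delta$ is cyclic, $p$ splits completely in $F$, and the primes above $p$ are totally ramified in $F_\infty/F$. No other prime ramifies there.

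Let $f$ be the conductor of $F$, and let $H\subseteq(\Z/f)^\times$ be the kernel of $\chi$. Choose roots of unity $\xi_n$ of order $p^{n+1}$ with $\xi_{n+1}^p=\xi_n$. With $t$ running through $\mu_{p-1}\subset\Z_p^\times$, put
$$
g(X)=\prod_{a\in H}(1-\zeta_f^aX)\in\OO_F[X],\qquad c=g(1),\qquad\eta_n=\prod_tg(\xi_n^t).
$$
Thus $\eta_n$ is the norm to $F_n$ of the unit $1-\zeta_f\xi_n$. Since $p\in H$ we have $\prod_{\omega^p=1}g(\omega X)=g(X^p)$, and hence
\begin{equation}\label{norms}
\Norm_{F_n/F_m}(\eta_n)=\eta_m\quad(n\geq m\geq0),\qquad\eta_0=1.
\end{equation}

\begin{lmm}\label{cyc}
We have $Cyc_n=Rc\oplus R[G_n]\eta_n$, and the natural map $B_m\to B_n$ is injective for $n\geq m$.
\end{lmm}
\begin{proof}
The quotient of two conjugates of $1-\zeta_r^a$ is a unit. So $\Delta$ acts trivially on $D_{F_n}/Cyc_{F_n}$, and $Cyc_n=D_{F_n}(\chi)$. This module is generated over $R[G_n]$ by the norms $d_r$ of $1-\zeta_r$ to $F_n\cap\Q(\zeta_r)$, for $r>1$. If $f\nmid r$, that field does not contain $F$. It is then fixed by some $\delta\neq1$ in $\Delta$, so $d_r$ vanishes in the $\chi$-part. If $f\mid r$, the field is some $F_k$. The usual norm relations between the numbers $1-\zeta_r$ then make $d_r$ an $R[G_n]$-multiple of $c$ if $k=0$, and of $\eta_k$ if $k>0$. By \eqref{norms}, the elements $c$ and $\eta_n$ therefore define a surjection
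$$
R\oplus R[G_n]/(N_{G_n})\longrightarrow Cyc_n.
$$
Both sides are $R$-free of rank $p^n$, so it is bijective. It follows that $Cyc_n/Cyc_m\cong R[G_n]/(N_{G_{n,m}})$ is torsion-free. Since $E_m/Cyc_m$ is finite, $E_m\cap Cyc_n=Cyc_m$.
\end{proof}

\begin{lmm}\label{stable}
If $\lambda=0$, there is an $m_0$ such that the norm $A_n\to A_m$ and the natural map $B_m\to B_n$ are bijective for all $n\geq m\geq m_0$.
\end{lmm}
\begin{proof}
The orders of the $A_n$ are bounded, and so are those of the $B_n$ by Sinnott's theorem. The first map is surjective because $F_n/F_m$ is totally ramified at $p$, and the second is injective by Lemma \ref{cyc}.
\end{proof}

\section{Logarithms and Valuations above $p$}\label{SecLoc}
Fix an embedding $\overline{\Q}\subset\overline{\Q}_p$. It determines a prime $\pp_n$ of $F_n$, with completion $K_n$, and $K_0=\Q_p$. As $K_n/\Q_p$ is totally ramified of degree $p^n$,
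\begin{equation}\label{localnorm}
\Norm_{K_n/\Q_p}(\OO_{K_n}^\times)=(\Z_p^\times)^{p^n}.
\end{equation}
Hence the formula
$$
l(u)=\frac{\log_p\Norm_{K_n/\Q_p}(u)}{p^n\log_p(1+p)}
$$
defines a $G_n$-invariant surjection $l:\OO_{K_n}^\times\to\Z_p$, compatible with the inclusions $K_m\subseteq K_n$. For an id\`ele $u$ of $F_n$ that is a unit above $p$, and for $x\in F_n^\times$, set
$$
\rho(u)=\sum_{\delta\in\Delta}\chi(\delta)^{-1}\,l\big((\delta u)_{\pp_n}\big),\qquad
v_n(x)=\sum_{\delta\in\Delta}\chi(\delta)^{-1}\,\ord_{\pp_n}(\delta x).
$$
These induce $\Gamma$-invariant $R$-linear maps $\rho:\UU_n\to R$ and $v_n:F_n^\times(\chi)\to R$. The map $\rho$ is surjective and compatible with $\UU_m\subseteq\UU_n$. The part above $p$ of the divisor of $x\in F_n^\times(\chi)$ is $v_n(x)\pp_n$.

\begin{lmm}\label{rho}
Put $\LL=\rho(c)$.
\begin{enumerate}
\item[(i)] An element $u\in\UU_m$ is a norm from $\UU_n$ if and only if $\rho(u)\in p^{n-m}R$.
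\item[(ii)] We have $\rho(\eta_n)=0$ and $\rho(Cyc_n)=\LL R=L_p(1,\chi)R$.
\end{enumerate}
\end{lmm}
\begin{proof}
(i) In $\OO_{K_m}^\times$, the group of norms from $\OO_{K_n}^\times$ is contained in $l^{-1}(p^{n-m}\Z_p)$. Both have index $p^{n-m}$, so they are equal. Away from $p$ every local unit is a norm. So the maps $l$ at the primes above $p$ identify $\UU_{F_m}/\Norm(\UU_{F_n})$ with $(\Z/p^{n-m})[\Delta]$, and we take $\chi$-parts.

(ii) By \eqref{norms} we have $\rho(\eta_n)=0$, so $\rho(Cyc_n)=\LL R$ by Lemma \ref{cyc}. Leopoldt's formula (\cite{Was97}, Theorem 5.18) reads
$$
L_p(1,\chi)=-\Big(1-\frac{\chi(p)}p\Big)\frac{\tau(\chi)}f\sum_{a\in(\Z/f)^\times}\chi(a)^{-1}\log_p(1-\zeta_f^a).
$$
The sum equals $\LL\log_p(1+p)$. The Gauss sum $\tau(\chi)$ lies in $R$, because $F\subset\Q_p$, and it divides the unit $f$. As $\chi(p)=1$, we get $L_p(1,\chi)\in\LL R^\times$.
\end{proof}

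Let $\gamma$ be the automorphism of $F(\mu_{p^\infty})/F$ with $\gamma\xi_n=\xi_n^{1+p}$ for all $n$; it generates every $G_n$. By \eqref{norms} and Hilbert 90, there is $y_n\in F_n^\times$ with $y_n^{\gamma-1}=\eta_n$.

\begin{prop}[Compare \cite{Sol92}]\label{solomon}
We have $v_n(y_n)\equiv\LL\pmod{p^nR}$.
\end{prop}
\begin{proof}
Put $s=\ord_{\pp_n}(y_n)$. It suffices to show that $s\equiv l(c)\pmod{p^n}$, since the same argument with $\delta g$ in place of $g$ applies to $\delta y_n$ and $\delta c$.

The elements $\pi_k=\prod_t(1-\xi_k^t)$ are norm-compatible uniformizers of the fields $K_k$. Let $V\subset K_n^\times$ be the kernel of the norm to $\Q_p$. It is a closed group of principal units, hence a finitely generated $\Z_p[G_n]$-module. By \eqref{localnorm} we have $K_n^\times=\pi_n^\Z\,\Z_p^\times\,V$, so Hilbert 90 gives $V=\pi_n^{(\gamma-1)\Z}\,V^{\gamma-1}$. By Nakayama's lemma, $\pi_n^{\gamma-1}$ generates $V$. As $y_n\in\pi_n^s\,\Z_p^\times\,V$, we obtain
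$$
\eta_n=\pi_n^{(\gamma-1)\theta}\quad\text{for some }\theta=\sum_ia_i\gamma^i\in\Z_p[G_n]\text{ with }\sum_ia_i=s.
$$
Taking norms gives $\eta_k=\pi_k^{(\gamma-1)\theta}$ for $0\leq k\leq n$.

In the ring $\Z_p[[X-1]]$, put $\Psi(X)=\prod_t(1+X^t+\dots+X^{pt})$. Then $\Psi(\xi_k)=\pi_k^{\gamma-1}$. Also $\Psi(1)=(1+p)^{p-1}\equiv1\pmod p$, so $\Psi$ can be raised to $p$-adic powers. We have just shown that the series
$$
\prod_tg(X^t)-\prod_i\Psi\big(X^{(1+p)^i}\big)^{a_i}\ \in\ \Z_p[[X-1]]
$$
vanishes at $\xi_0,\dots,\xi_n$. By Weierstrass division it is a multiple of $(X^{p^{n+1}}-1)/(X-1)$. Setting $X=1$, we find
$$
c^{p-1}\equiv(1+p)^{(p-1)s}\pmod{p^{n+1}},
$$
and the claim follows on taking logarithms.
\end{proof}

\section{Main result}\label{SecMain}
Assume $\lambda=0$ and fix any $m\geq m_0$ as in Lemma \ref{stable}. Let $h>1$ be a power of $p$ that kills $A_m$ and $B_m$. Take any $n$ such that $h^2$ divides $q=p^{n-m}$, and use the notation of Section \ref{SecTate} for $G=G_{n,m}$. By Lemma \ref{stable}, the modules $A_n$ and $B_n$ have trivial $G$-action and are killed by $h$. Moreover,
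\begin{equation}\label{two}
A_m\to A_n\text{ is zero},\qquad E_n=E_m+R[G_n]\eta_n.
\end{equation}
The first assertion holds because the surjective norm $A_n\to A_m$, followed by $A_m\to A_n$, is $N=q=0$. The second expresses the surjectivity of $B_m\to B_n$.

From \eqref{ideles} we get the exact sequence
$$
0\longrightarrow B_n\longrightarrow\UU_n/Cyc_n\stackrel{j}{\longrightarrow}C_n\longrightarrow A_n\longrightarrow0.
$$
The two maps \eqref{defalpha} attached to it are the maps $\alpha_{[1,0]},\alpha_{[0,1]}:A_n\to B_n$ of \cite{Nuc08}, Section 5. They coincide by Lemma \ref{equal}, and we call them $\alpha$. Thus, if $z\in C_n$ lifts $a\in A_n$ and $u\in\UU_n$ satisfies $j(u)=(\sigma-1)z$, then $\alpha(a)$ is the class of $Nu\in E_m$.

\begin{trm}\label{main}
The sequence of $R[\Gamma]$-modules
$$
0\longrightarrow\Pi_n\longrightarrow A_n\stackrel{\alpha}{\longrightarrow}B_n\stackrel{\rho}{\longrightarrow}R/\LL R\longrightarrow0
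$$
is exact. Both ends are isomorphic to $R/L_p(1,\chi)R$ with trivial $\Gamma$-action.
\end{trm}
\begin{proof}
The map $\rho$ is $\Gamma$-invariant, and $\Pi_n$ is generated over $R$ by the class of $\pp_n$, which $\Gamma$ fixes. By Lemma \ref{rho}(ii), it remains to prove exactness and to show that the annihilator of this class is $\LL R$.

\medskip\noindent\emph{Step 1: $\rho(E_m)=R$.}
Choose $u\in\UU_m$ with $\rho(u)=1$. Since $\Delta$ acts trivially on $G$ and $\chi\neq1$, reciprocity gives $C_m=NC_n$. So $j(u)=Nz$ for some $z\in C_n$. The class of $z$ in $A_n$ has trivial norm in $A_m$, and is therefore trivial by Lemma \ref{stable}. Thus $z=j(w)$ with $w\in\UU_n$. Then $u-Nw$ lies in $E_m$, and $\rho(u-Nw)=1-q\rho(w)$ is a unit.

Consequently $\rho:B_n\to R/\LL R$ is onto. Since $q$ kills $B_n$, we get $q\in\LL R$; in particular $\LL\neq0$.

\medskip\noindent\emph{Step 2: the image of $\alpha$.}
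For $u\in\UU_n$ we have $\rho(Nu)=q\rho(u)\in\LL R$, so $\rho\circ\alpha=0$. Conversely, represent an element of the kernel of $B_n\to R/\LL R$ by $e\in E_m$. After subtracting a multiple of $c$ we may assume $\rho(e)=0$. By Lemma \ref{rho}(i), $e=Nu$ with $u\in\UU_n$. Then $Nj(u)=0$, so $j(u)=(\sigma-1)z$ for some $z\in C_n$, because $\hat H^{-1}(G,C_n)=0$. Now $\alpha$ sends the class of $z$ to the class of $e$.

\medskip\noindent\emph{Step 3: the kernel of $\alpha$.}
A $G$-invariant divisor is the sum of a divisor above $p$ and a divisor from $F_m$. So, by \eqref{two}, $\Pi_n$ is the group of classes of $G$-invariant divisors. If $a\in\Pi_n$, represent it by an id\`ele $w$ with invariant divisor. We can then take $u=(\sigma-1)w$, and $\alpha(a)=Nu=0$.

Conversely, suppose $\alpha(a)=0$, with $z$ and $u$ as in the definition of $\alpha$. Then $Nu\in E_m\cap Cyc_n=Cyc_m$. We are free to change $u$ by an element of $E_n$, so by Step 1 we may assume $\rho(u)=0$. Then $\rho(Nu)=0$. Since $\rho(c)\neq0$ and $\rho(\eta_m)=0$, Lemma \ref{cyc} gives
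$$
Nu\in R[G_m]\eta_m=N\big(R[G_n]\eta_n\big).
$$
Changing $u$ once more, we may assume $Nu=0$. By Hilbert 90, $u=(\sigma-1)w$ for some $w$ in the $\chi$-part of the id\`eles, and the divisor of $w$ is invariant because $u\in\UU_n$. Finally, $z$ differs from the id\`ele class of $w$ by an element of $C_n^G=C_m$, whose image in $A_n$ is zero by \eqref{two}. Hence $a\in\Pi_n$.

\medskip\noindent\emph{Step 4: the annihilator of the class of $\pp_n$.}
Since $\eta_n$ is a unit, the divisor of $y_n$ is $G_n$-invariant. It is therefore $v_n(y_n)\pp_n$ plus a divisor from $F$, and the latter is trivial in $A_n$ by \eqref{two}. So $v_n(y_n)$ kills the class of $\pp_n$. As $p^n$ kills it too, so does $\LL$, by Proposition \ref{solomon}.

Conversely, let $r\in R$ and suppose that $r\pp_n$ is the divisor of $x\in F_n^\times(\chi)$. Then $(\gamma-1)x\in E_n$, so by \eqref{two} there is $\theta\in R[G_n]$ such that
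$$
e=(\gamma-1)x-\theta\eta_n=(\gamma-1)(x-\theta y_n)
$$
lies in $E_m$. We have $qN_{G_m}e=N_{G_n}e=0$, and $E_m$ is torsion-free, so $N_{G_m}e=0$. By Hilbert 90, $e=(\gamma-1)x'$ with $x'\in F_m^\times(\chi)$. Then $x-\theta y_n-x'$ is fixed by $\gamma$, so $x-\theta y_n\in F_m^\times(\chi)$. On this module $v_n$ takes values in $qR$, since $q$ is the ramification index. Therefore
$$
r=v_n(x)\in v_n(y_n)R+qR=\LL R,
$$
by Proposition \ref{solomon} and Step 1.
\end{proof}

\rmk The equality $|A_n|=|B_n|$ is a case of Gras' conjecture, which \cite{Nuc08} takes from the Main Conjecture. Here, for large $n$, it is a consequence of the theorem. A reader who prefers to quote it can omit Proposition \ref{solomon} and Step 4, because Steps 1--3 then force the cyclic module $\Pi_n$ to have the order of $R/\LL R$.

\end{document}
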